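\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

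\begin{document}

\title[Sharp parabolicity for fractional time SPDEs]
{The sharp stochastic parabolicity condition for fractional time SPDEs with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SPDEs with a Caputo time derivative of order $\beta\in(0,2)$ and gradient noise of the critical order $(1+\beta)/2$. For measurable coefficients and every dimension $d\ge2$, we determine the best constant in the stochastic parabolicity condition. Below this constant the equation is well posed, and above it uniqueness can fail. For $\beta<1$ the constant decays like the inverse logarithm of the ellipticity ratio. If the leading coefficients are uniformly continuous in time, the best constant is $2\sin(\pi\beta/2)$ in every dimension.
\end{abstract}

\maketitle

\section{\bf Introduction}

Diffusion in a medium with memory is often modeled by replacing $\partial_t$ with the Caputo derivative $\partial_t^\beta$. To include random effects, Chen, Kim and Kim \cite{CKK} introduced a class of stochastic partial differential equations (SPDEs) whose basic example is
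\begin{equation}\label{main}
\partial^\beta_tu=D_i(a^{ij}u_{x^j})+f+\sum_{k=1}^\infty\partial^\gamma_t\int_0^t(\mu^{ik}u_{x^i}+g^k)\,dW^k_s .
\end{equation}
Here $x\in\bR^d$, $\gamma<\beta+1/2$, and the coefficients depend on $(\omega,t,x)$. For $\beta,\gamma\in(0,1)$ and measurable $a^{ij}$, they proved unique solvability in $L_2(\Omega\times[0,T];H^1_2)$. Their theorem requires $\mu=0$ whenever
$$
\gamma\ge\gamma_c:=\frac{1+\beta}{2}.
$$

Kim, Kim and Lim \cite{KKL} later developed an $L_p$-theory for $\beta\in(0,2)$, with leading coefficients that are piecewise continuous in $t$ and uniformly continuous in $x$. Additive noise is treated in \cite{DL,LRS}, and operators that are H\"older continuous in time in \cite{TH}. For deterministic equations with measurable coefficients see \cite{DK,Za}. Lototsky and Rozovsky \cite{LR} found stochastic parabolicity conditions for equations with constant coefficients.

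The order $\gamma_c$ is the one at which the gradient noise is as strong as the diffusion: the substitution $(t,x)\to(c^{2/\beta}t,cx)$ preserves the sizes of both $a$ and $\mu$ exactly when $\gamma=\gamma_c$. The classical SPDE, $\beta=\gamma=1$, is of this critical type. Suppose that $a$ is symmetric and that, for all $\xi\in\bR^d$,
\begin{gather}
\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le K|\xi|^2, \label{ell}\\
\sum_{k=1}^\infty(\mu^{ik}\xi_i)^2\le\kappa\, a^{ij}\xi_i\xi_j . \label{par}
\end{gather}
In the classical case It\^o's formula gives well-posedness for all measurable coefficients when $\kappa<2$, whatever the ratio $K/\delta$ may be \cite{KR}. To our knowledge, the corresponding range of $\kappa$ for $\beta\neq1$ has not been known. In this paper we determine it.

Let $k_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$, and let $\cA$ be the set of pairs $(e,h)$ of real functions in $L_2(0,\infty)$ with $e+k_\beta*h=k_{\gamma_c}$. For $0<\delta<K$ define
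\begin{equation}\label{Theta}
\Theta=\sup\Big\{\int_0^\infty eh\,dt:\ (e,h)\in\cA,\ \int_0^\infty(h-\delta e)(Ke-h)\,dt\ge0\Big\}.
\end{equation}
This number depends only on $\beta$ and $R=K/\delta$, and we write $\Theta=\Theta(\beta,R)$. Our main results are Theorems \ref{thm div} and \ref{thm nonunique}. For $\beta\in(0,2)$ and $\gamma=\gamma_c$ they give the following.

\begin{itemize}
\item[(a)] If $\kappa\Theta<1$, then \eqref{main} is uniquely solvable for all measurable coefficients satisfying \eqref{ell} and \eqref{par}, with a uniform $L_2$-estimate.
\item[(b)] If $d\ge2$ and $\kappa\Theta>1$, there are such coefficients for which \eqref{main} has a nonzero solution with zero data. If $d\ge2$ and $\kappa\Theta=1$, no uniform estimate holds.
\item[(c)] If $a$ is uniformly continuous in $t$ and only measurable in $x$, then $\kappa<2\sin(\pi\beta/2)$ suffices. This is optimal in every dimension.
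\end{itemize}

For $\beta=1$ the threshold $1/\Theta$ is the classical value $2$. For $\beta\ne1$ and every $R>1$, it is strictly smaller than $2\sin(\pi\beta/2)$. For $\beta<1$,
\begin{equation}\label{asym}
\frac1{\Theta(\beta,R)}\sim\frac{4\pi\beta}{\cos(\pi\beta/2)\,\log R}\qquad\text{as }R\to\infty .
\end{equation}
So, in contrast with the classical theory, no condition \eqref{par} with $\kappa>0$ independent of $K/\delta$ guarantees uniqueness. For $\beta>1$ the threshold is positive if and only if $\frac{K-\delta}{K+\delta}<\sin(\pi\beta/2)$.

Theorem \ref{thm div} covers all $\gamma<\beta+1/2$ and semilinear terms. It contains the divergence form theorem of \cite{CKK}, and it drops the smallness and smoothness assumed there for the coefficients of the derivatives in the noise. That refinement is perturbative; the new content lies at $\gamma=\gamma_c$. We claim no novelty for the constant coefficient case of (c), which belongs to the analysis of \cite{LR}.

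One case remains open. For $d=1$ we prove non-uniqueness only when $\kappa\Theta_1>1$, for a constant $\Theta_1\le\Theta$. This still shows that $2\sin(\pi\beta/2)$ is not the threshold when $\beta\neq1$, and for $\beta<1$ it gives the same asymptotics \eqref{asym}. We do not know the exact threshold for $d=1$ and fixed $R$. We also note that our counterexamples have random coefficients and use infinitely many Wiener processes.

The proof of (a) replaces It\^o's formula by a sharp energy inequality. We treat ellipticity as a quadratic constraint and remove it with a multiplier, as is done in robust control \cite{MR,PT}. We then transfer the resulting deterministic inequality to the SPDE through martingale differences. The proof of (b) is a convex integration scheme in the spirit of \cite{DS}, with Gaussian building blocks made from nearly optimal pairs in \eqref{Theta}. Constructing the solution first and reading off measurable coefficients afterwards is an idea familiar from elliptic equations; see \cite{AFS}.

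Section 2 studies the constant $\Theta$, and Section 3 contains the key estimates. Solvability is proved in Section 4 and its optimality in Section 5. Section 6 gives an application to equations of non-divergence form.

We end the introduction with notation. The $W^k$ are independent Wiener processes relative to a complete filtration $\{\cF_t\}$, with predictable $\sigma$-field $\cP$. All coefficients are $\cP\otimes\cB(\bR^d)$-measurable, and repeated indices are summed. We put $H^s_2=(1-\Delta)^{-s/2}L_2(\bR^d)$,
$$
\bH^s_2(T)=L_2(\Omega\times[0,T],\cP;H^s_2),\quad \bL_2(T)=\bH^0_2(T),\quad U^s_2=L_2(\Omega,\cF_0;H^s_2),
$$
and write $\bH^s_2(T,\ell_2)$, $\bL_2(T,\ell_2)$ for the $\ell_2$-valued spaces. A hat denotes the Laplace transform in $t$, and a tilde the unitary Fourier transform in $x$. For a matrix $b$, $|b|$ is the operator norm. The letter $N$ stands for constants that may change from line to line.

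\section{\bf Preliminary results}

Fix $\beta\in(0,2)$ and $\gamma<\beta+1/2$, and put $\phi=\pi\beta/2$. For $\lambda\ge0$ let
$$
S_\lambda(t)=t^{\beta-1}E_{\beta,\beta}(-\lambda t^\beta),\qquad
P_\lambda(t)=t^{\beta-\gamma}E_{\beta,1+\beta-\gamma}(-\lambda t^\beta),
$$
where $E_{\beta,\alpha}$ is the Mittag-Leffler function. For $\re z>0$,
$$
\hat S_\lambda(z)=\frac1{z^\beta+\lambda},\qquad \hat P_\lambda(z)=\frac{z^{\gamma-1}}{z^\beta+\lambda}.
$$
Since $z^\beta$ ranges over the sector $|\arg|<\phi$, for $\lambda>0$ we have
\begin{equation}\label{M}
|z^\beta+\lambda|\ge N^{-1}(|z|^\beta+\lambda),\qquad
\sup_{\re z>0}|\lambda\hat S_\lambda(z)|=M:=\begin{cases}1,&\beta\le1,\\ 1/\sin\phi,&\beta>1.\end{cases}
\end{equation}
Thus convolution with $\lambda S_\lambda$ has norm $M$ on $L_2(0,\infty)$.

In the rest of this section $\gamma=\gamma_c$, so that $1+\beta-\gamma=\gamma$. The symbols $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L_2(0,\infty)$.

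\begin{lemma}\label{lem P}
For $\lambda>0$ we have $P_\lambda\in L_2(0,\infty)$, $\sqrt\lambda P_\lambda(t)=\lambda^{1/(2\beta)}P_1(\lambda^{1/\beta}t)$, and
\begin{equation}\label{inner}
\ip{P_1}{P_\lambda}=\frac1{\pi\beta}\re\frac{\log\lambda+2i\phi}{\lambda e^{i\phi}-e^{-i\phi}} .
\end{equation}
In particular $\lambda\|P_\lambda\|^2=\frac1{2\sin\phi}$, and $\lambda\ip{P_1}{P_\lambda}=\frac{\cos\phi}{\pi\beta}\log\lambda+O(1)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{M}, $\hat P_\lambda$ belongs to the Hardy space $H^2$ of the right half-plane. The scaling is clear from the definition. Since $2\gamma-2=\beta-1$, Plancherel's theorem and the substitution $y=|z|^\beta$ give
$$
\ip{P_1}{P_\lambda}=\frac1{\pi\beta}\re\int_0^\infty\frac{dy}{(y+e^{-i\phi})(y+\lambda e^{i\phi})},
$$
which is \eqref{inner}.
\end{proof}

A pair $(e,h)$ belongs to $\cA$ if and only if $z^\beta\hat e+\hat h=z^{\gamma-1}$. Hence $(P_\lambda,\lambda P_\lambda)\in\cA$ for all $\lambda>0$, and
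\begin{equation}\label{param}
\cA=\{(e,e+w):\ e=P_1-S_1*w,\ w\in L_2(0,\infty)\}.
\end{equation}
Put $C(e,h)=\ip{h-\delta e}{Ke-h}$, and call a pair in $\cA$ \emph{admissible} if $C(e,h)\ge0$. Expanding the product, we find
\begin{equation}\label{Cid}
\frac{C(e,h)}{(\sqrt K-\sqrt\delta)^2}=\ip eh-\frac{\|h-\sqrt{\delta K}e\|^2}{(\sqrt K-\sqrt\delta)^2}.
\end{equation}
Let $\Theta_1$ be the supremum of \eqref{Cid} over $\cA$. The map $(e,h)\mapsto(c^{1-\gamma}e(c\,\cdot),c^\gamma h(c\,\cdot))$ preserves $\cA$ and $\ip eh$, and corresponds to multiplying $\delta$ and $K$ by $c^\beta$. So $\Theta$ and $\Theta_1$ depend only on $\beta$ and $R$.

We write $r=\frac{R-1}{R+1}$. Under the normalization $K+\delta=2$,
\begin{equation}\label{Cw}
C(e,e+w)=r^2\|e\|^2-\|w\|^2 .
\end{equation}

\begin{proposition}\label{prop Theta}
Let $R>1$.

{\rm(i)} $\Theta<\infty$ if and only if $rM<1$. In that case $\Theta\le\dfrac{1+r}{2(1-rM)^2\sin\phi}$.

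{\rm(ii)} $\frac1{2\sin\phi}\le\Theta_1\le\Theta$. For $\beta=1$ all three numbers equal $1/2$. For $\beta\ne1$ the first inequality is strict.

{\rm(iii)} If $\beta<1$, then $\Theta$ and $\Theta_1$ both equal $\frac{\cos\phi}{4\pi\beta}\log R+O(\sqrt{\log R})$ as $R\to\infty$.
\end{proposition}

\begin{proof}
(i) Let $K+\delta=2$ and use \eqref{param} and \eqref{Cw}. An admissible pair satisfies
$$
(1-r)\|e\|^2\le\ip eh\le(1+r)\|e\|^2,\qquad \|e\|\le\|P_1\|+rM\|e\|.
$$
This gives the bound when $rM<1$. If $rM\ge1$, then for each $n$ there is $w$ with $\|w\|=n$ and $r^2\|S_1*w\|^2>n^2-r^2\|P_1\|^2/2$. Shifting $w$ far to the right makes $\ip{P_1}{S_1*w}$ as small as we wish. We obtain an admissible pair with $\|e\|\ge n$, so $\Theta=\infty$.

(ii) Let $\delta K=1$. At $(P_1,P_1)$ the value of \eqref{Cid} is $1/(2\sin\phi)$. Hence only admissible pairs matter for $\Theta_1$, and \eqref{Cid} gives $\Theta_1\le\Theta$.

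The derivative of \eqref{Cid} at $(P_1,P_1)$ along the segment to $(P_\lambda,\lambda P_\lambda)$ is $(1+\lambda)\ip{P_1}{P_\lambda}-2\|P_1\|^2$. If $\beta\ne1$, this is nonzero for large $\lambda$ by Lemma \ref{lem P}. So $(P_1,P_1)$ is not a maximum point. If $\beta=1$, then $h=-e'$ and $e(0)=1$, so $\ip eh=1/2$ on $\cA$.

(iii) Let $\delta=1$ and $K=R$, and take $e_0=(P_1+P_R)/2$, $h_0=(P_1+RP_R)/2$. Then $(e_0,h_0)\in\cA$ and $C(e_0,h_0)=\frac14(R-1)^2\ip{P_1}{P_R}$. By Lemma \ref{lem P}, for large $R$ this pair is admissible, and both
$$
\tfrac14(\sqrt R+1)^2\ip{P_1}{P_R}\quad\text{and}\quad I_0:=\ip{e_0}{h_0}
$$
equal $\frac{\cos\phi}{4\pi\beta}\log R+O(1)$. The first of these is a lower bound for $\Theta_1$.

For the upper bound let $(e,h)$ be admissible, and put $I=\ip eh$, $v=e-e_0$, $y=h-h_0$. On the axis $z=i\tau$ write $Z=z^\beta$ and $b=z^{\gamma-1}$. Then $\hat y=-Z\hat v$ and $\re Z\ge0$. Hence $\ip vy\le0$, and
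\begin{equation}\label{I}
I-I_0\le\ip v{h_0}+\ip y{e_0}=\frac1{2\pi}\int_\bR\hat v\;\overline{(\hat h_0-\bar Z\hat e_0)}\,d\tau .
\end{equation}
Comparing arguments shows that $\frac b2(1-\bar Z/Z)=\bar b\sin\phi$. Also $b=(R\hat P_R-\hat P_1)+(\hat P_1+Z\hat P_R)$. Therefore
\begin{align*}
\hat h_0-\bar Z\hat e_0&=\frac b2\Big(\frac{1-\bar Z}{1+Z}+\frac{R-\bar Z}{R+Z}\Big)\\
&=\overline{(R\hat P_R-\hat P_1)}\sin\phi+\overline{(\hat P_1+Z\hat P_R)}\sin\phi+\frac{Z+\bar Z}{2Z}(\hat P_1-Z\hat P_R).
\end{align*}
The first term contributes nothing to \eqref{I}, because a product of two $H^2$ functions has integral zero. The sum of the other two is bounded by $2(|\hat P_1|+|Z\hat P_R|)$. Thus
$$
I-I_0\le2\|P_1\|\|v\|+2\|P_R\|\|y\|\le N(\|v\|+R^{-1/2}\|y\|).
$$
Admissibility gives $\|e\|^2+\|h\|^2/R\le2I$, and the same holds for $(e_0,h_0)$ with $I_0$. So $I-I_0\le N(\sqrt I+\sqrt{I_0})$. Hence $\sqrt\Theta\le\sqrt{I_0}+N$, where $N=N(\beta)$.
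\end{proof}

We shall use Yakubovich's S-lemma \cite[Theorem 2.2]{PT}. It states the following. Let $p,q$ be real quadratic polynomials on $\bR^n$ such that $q$ is positive somewhere and $p\le0$ on $\{q\ge0\}$. Then $p+\theta q\le0$ on $\bR^n$ for some $\theta\ge0$.

\begin{lemma}\label{lem S}
{\rm(i)} For every $c<\Theta$ there is $(e,h)\in\cA$ with $C(e,h)>0$ and $\ip eh>c$.

{\rm(ii)} Suppose $\Theta<\infty$. There is $\theta\ge0$ such that the form
\begin{equation}\label{Q}
Q(e,w)=\ip e{e+w}+\theta(r^2\|e\|^2-\|w\|^2)
\end{equation}
satisfies, for all $\lambda>0$, $c\in\bR$ and $w\in L_2(0,\infty)$,
\begin{equation}\label{Qscalar}
Q(c\sqrt\lambda P_\lambda-\lambda S_\lambda*w,\ w)\le\Theta c^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K+\delta=2$. Then $C(P_1,P_1)>0$.

(i) Take an admissible pair with $\ip eh>c$. If $C(e,h)=0$, restrict $C$ to the line through this pair and $(P_1,P_1)$. We get a quadratic polynomial that is positive somewhere. Such a polynomial takes positive values arbitrarily near each of its zeros.

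(ii) Consider a finite-dimensional affine subspace of $\cA$ containing $(P_1,P_1)$. The set of $\theta\ge0$ for which $\ip eh+\theta C(e,h)\le\Theta$ on this subspace is nonempty by the S-lemma. It is compact because $C(P_1,P_1)>0$. By the finite intersection property, one $\theta$ works on all of $\cA$.

This is \eqref{Qscalar} for $c=\lambda=1$. Homogeneity and continuity give all $c$. The unitary dilation in Lemma \ref{lem P} gives all $\lambda$.
\end{proof}

\section{\bf Key estimates}

We return to general $\gamma<\beta+1/2$. Fix $\eps_0\in(0,1)$. As in \cite{CKK}, set $\sigma_0=(2\gamma-1)_+/\beta$ if $\gamma\ne1/2$, and $\sigma_0=\eps_0$ if $\gamma=1/2$. Then $0\le\sigma_0<2$, and $\sigma_0=1$ when $\gamma=\gamma_c$. Put $s_0=(1-1/\beta)_+$.

\begin{definition}\label{def sol}
Let $f\in\bH^{-1}_2(T)$ and $g\in\bH^{-1}_2(T,\ell_2)$. A process $u\in\bH^1_2(T)$ satisfies $\partial_t^\beta u=f+\partial^\gamma_t\int_0^tg^k\,dW^k_s$ with initial data $u_0$ if
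$$
u(t)=u_0+\int_0^tk_\beta(t-s)f(s)\,ds+\int_0^tk_{1+\beta-\gamma}(t-s)g^k(s)\,dW^k_s
$$
holds in $H^{-1}_2$ for almost all $(\omega,t)$.
\end{definition}

This is the integral form used in \cite{CKK,KKL}. For $\beta>1$ it includes the condition of zero initial velocity.

Throughout this section $R>1$ and $rM<1$. We assume that
\begin{equation}\label{a0}
a=a_0^{1/2}(I+b)a_0^{1/2},\qquad |b(\omega,t,x)|\le r,
\end{equation}
where $a_0=a_0(\omega,x)$ is symmetric, $\cF_0\otimes\cB(\bR^d)$-measurable, and satisfies \eqref{ell}. We study the equation with additive noise
\begin{equation}\label{add}
\partial^\beta_tu=D_i(a^{ij}u_{x^j})+f+\partial^\gamma_t\int_0^tg^k\,dW^k_s,\qquad u(0)=u_0 .
\end{equation}
For $\eta\ge1$ put
$$
\|u\|^2_{s,\eta}=\bE\int_0^Te^{-2\eta t}\|u(t)\|^2_{H^s_2}\,dt,\qquad
[u]_\eta^2=\bE\int_0^Te^{-2\eta t}\int_{\bR^d}a^{ij}u_{x^i}u_{x^j}\,dx\,dt .
$$

Let $G=a_0^{1/2}\nabla$ and $L=G^*G$. For each $\omega$ the operator $L$ is self-adjoint, nonnegative and injective on $L_2$. We have $G=VL^{1/2}$ with an isometry $V$. By duality and interpolation, $\|(1+L)^{s/2}v\|_{L_2}$ is equivalent to $\|v\|_{H^s_2}$ for $|s|\le1$, uniformly in $\omega$.

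Galerkin approximation shows that the resolvent of $L$ is strongly $\cF_0$-measurable. Hence so are its bounded Borel functions. They therefore commute with stochastic integrals and with conditioning on $\cF_t$.

\begin{lemma}\label{lem add}
For $u_0\in U^{s_0}_2$, $f\in\bH^{-1}_2(T)$ and $g\in\bH_2^{\sigma_0-1}(T,\ell_2)$, equation \eqref{add} has a unique solution $u\in\bH^1_2(T)$. There are a constant $N$ and a function $\eps(\eta)\to0$ as $\eta\to\infty$, depending only on $\beta,\gamma,\eps_0,\delta,K,R$, such that
\begin{align}
\|u\|_{1,\eta}&\le N\big(\|u_0\|_{U^{s_0}_2}+\|f\|_{-1,\eta}+\|g\|_{\sigma_0-1,\eta}\big),\label{e1}\\
\|u\|_{0,\eta}&\le\eps(\eta)\big(\|f\|_{-1,\eta}+\|g\|_{\sigma_0-1,\eta}\big)\qquad\text{if }u_0=0.\label{e2}
\end{align}
If $u_0=0$ and $f=0$, then also
\begin{equation}\label{e3}
\|u\|_{1,\eta}\le\eps(\eta)\|g\|_{-1,\eta}\ \ \text{if }\gamma<\tfrac12,\qquad
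\|u\|_{1,\eta}\le\eps(\eta)\|g\|_{0,\eta}\ \ \text{if }\gamma<\gamma_c .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} Let $b=0$. On each spectral subspace $1_{[0,n]}(L)L_2$, \eqref{add} is a Volterra equation with a bounded operator. Its unique solution is given by
\begin{equation}\label{rep}
u(t)=E_{\beta,1}(-t^\beta L)u_0+\int_0^tS_L(t-s)f(s)\,ds+\int_0^tP_L(t-s)g^k(s)\,dW^k_s .
\end{equation}
So it is enough to estimate the three terms.

For $\re z=\eta\ge1$, \eqref{M} gives $|\hat S_\lambda|\le N(\eta^\beta+1+\lambda)^{-1}$. Thus $(1+\lambda)|\hat S_\lambda|\le N$ and $(1+\lambda)^{1/2}|\hat S_\lambda|\le N\eta^{-\beta/2}$. By Plancherel's theorem this handles the term with $f$. Next,
\begin{equation}\label{Pbound}
\int_0^\infty e^{-2\eta t}P_\lambda^2\,dt\le N\int_\eta^\infty\frac{\tau^{2\gamma-2}\,d\tau}{(\tau^\beta+1+\lambda)^2}\le N\eta^{2\gamma-1-\beta\vartheta}(1+\lambda)^{\vartheta-2}.
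\end{equation}
The last inequality holds for $\vartheta\in[0,2]$ with $\beta\vartheta>2\gamma-1$, because $(\tau^\beta+1+\lambda)^2\ge\tau^{\beta\vartheta}(1+\lambda)^{2-\vartheta}$. By scaling, it also holds for $\vartheta=(2\gamma-1)/\beta$ when $\gamma>1/2$.

Apply It\^o's isometry to the last term of \eqref{rep}. Take $\vartheta=\sigma_0$ for \eqref{e1}, $\vartheta=\min(\sigma_0+1,2)$ for \eqref{e2}, and $\vartheta=0$ or $1$ for \eqref{e3}. Finally, $E_{\beta,1}(-\lambda t^\beta)$ is $P_\lambda$ with $\gamma$ replaced by $\beta$. So \eqref{Pbound} with $\vartheta=1+s_0$ handles the term with $u_0$.

{\it Step 2.} In general, \eqref{add} is the equation of Step 1 with $f-G^*bGu$ in place of $f$. By \eqref{M}, the operator $G(z^\beta+L)^{-1}G^*=VL(z^\beta+L)^{-1}V^*$ has norm at most $M$. Hence $Gu$ is the fixed point of a contraction for the norm $\|\cdot\|_{0,\eta}$, with constant $rM<1$.

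This gives existence and uniqueness. It also gives $\|Gu\|_{0,\eta}\le(1-rM)^{-1}\|Gu^*\|_{0,\eta}$, where $u^*$ is the solution for $b=0$. Applying Step 1 with the free term $f-G^*bGu$, we get all the estimates.
\end{proof}

The next inequality takes the place of It\^o's formula.

\begin{proposition}\label{prop key}
Let $\gamma=\gamma_c$, $u_0=0$ and $f=0$. Then the solution of \eqref{add} satisfies
\begin{equation}\label{key}
\bE\int_0^T\int_{\bR^d}a^{ij}u_{x^i}u_{x^j}\,dx\,dt\le\Theta(\beta,R)\,\|g\|^2_{\bL_2(T,\ell_2)} .
\end{equation}
Consequently $[u]_\eta^2\le\Theta\|g\|^2_{0,\eta}$ for all $\eta\ge1$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $\cH=L_2((0,\infty)\times\bR^d;\bR^d)$, and define $Q$ on $\cH\times\cH$ by \eqref{Q}. Let $\tau_s$ be the shift to the right by $s$ in time. For fixed $\omega$, define bounded operators $\cT:L_2\to\cH$ and $\cS:\cH\to\cH$ by
$$
(\cT c)(t)=GP_L(t)c,\qquad \cS w=GS_L*G^*w .
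$$
We claim that
\begin{equation}\label{Qvec}
Q(\tau_s\cT c-\cS w,\ w)\le\Theta\|c\|_{L_2}^2\qquad\text{if }w=0\text{ on }(0,s).
\end{equation}
Since $\cS$ commutes with shifts, we may take $s=0$. Then $\cT c-\cS w=Ve$, where $e=L^{1/2}P_Lc-LS_L*V^*w$. Because $\|V^*w\|\le\|w\|$, we have $Q(Ve,w)\le Q(e,V^*w)$. Now represent $L$ as a multiplication operator and integrate \eqref{Qscalar}. This proves \eqref{Qvec}.

{\it Step 2.} Put $w=bGu\,1_{(0,T)}$ and
$$
U=\int_0^T\tau_s\cT g^k(s)\,dW^k_s-\cS w\ \in L_2(\Omega;\cH).
$$
By \eqref{rep}, $U=Gu$ on $(0,T)$. There we have $|w|\le r|U|$ and $U\cdot(U+w)=a^{ij}u_{x^i}u_{x^j}$. After time $T$ we have $w=0$, so the integrand of $Q(U,w)$ is nonnegative. Hence the left side of \eqref{key} is at most $\bE Q(U,w)$.

Let $t_j=jT/n$ and
$$
c_j=\int_{t_j}^{t_{j+1}}g^k\,dW^k_s,\qquad U_n=\sum_{j=0}^{n-1}\tau_{t_j}\cT c_j-\cS w .
$$
By It\^o's isometry, the strong continuity of shifts, and dominated convergence, $U_n\to U$ in $L_2(\Omega;\cH)$.

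Put $\Delta_{-1}=\bE[\,\cdot\,|\cF_0]$ and $\Delta_j=\bE[\,\cdot\,|\cF_{t_{j+1}}]-\bE[\,\cdot\,|\cF_{t_j}]$ for $0\le j<n$. Then
$$
\Delta_{-1}U_n=-\cS\Delta_{-1}w,\qquad \Delta_jU_n=\tau_{t_j}\cT c_j-\cS\Delta_jw .
$$
Since $w$ is predictable, $\Delta_jw$ vanishes on $(0,t_j)$. Thus \eqref{Qvec} applies to each difference, for almost every $\omega$. The form $Q$ is nonrandom and martingale differences are orthogonal, so
$$
\bE Q(U_n,w)=\sum_{j=-1}^{n-1}\bE Q(\Delta_jU_n,\Delta_jw)\le\Theta\sum_{j=0}^{n-1}\bE\|c_j\|_{L_2}^2=\Theta\|g\|^2_{\bL_2(T,\ell_2)} .
$$
Letting $n\to\infty$ proves \eqref{key}.

For the weighted form, apply \eqref{key} on each interval $[0,T']$ with $T'\le T$, and use
\begin{equation}\label{weight}
e^{-2\eta t}=e^{-2\eta T}+\int_t^T2\eta e^{-2\eta T'}\,dT' .
\end{equation}
The proposition is proved.
\end{proof}

\section{\bf SPDE of divergence form type}

We now consider the semilinear equation
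\begin{equation}\label{div}
\partial^\beta_tu=D_i(a^{ij}u_{x^j})+f(u)+\partial^\gamma_t\int_0^t\big(D_i(\sigma^{ijk}u_{x^j})+\mu^{ik}u_{x^i}+g^k(u)\big)\,dW^k_s .
\end{equation}

\begin{assumption}\label{ass 1}
(i) There are $R>1$ with $rM<1$, nonrandom times $0=t_0<\dots<t_n=T$, and symmetric $\cF_{t_l}\otimes\cB(\bR^d)$-measurable matrices $a_l$ satisfying \eqref{ell}, such that
$$
|a_l^{-1/2}\,a(t)\,a_l^{-1/2}-I|\le r=\frac{R-1}{R+1}\qquad\text{for }t_l<t\le t_{l+1}.
$$

(ii) $|\sigma^{ij}|_{\ell_2}+|\mu^i|_{\ell_2}\le K_1$. Moreover $\sigma=0$ if $\gamma\ge1/2$, and $\mu=0$ if $\gamma>\gamma_c$.

(iii) If $\gamma=\gamma_c$, then \eqref{par} holds with $\kappa\,\Theta(\beta,R)<1$.
\end{assumption}

If $a$ is symmetric and satisfies \eqref{ell}, the inequality in (i) holds with $n=1$, $a_0=\frac{K+\delta}2I$ and $R=K/\delta$. For $\beta\le1$ the condition $rM<1$ is automatic. In that range every bounded uniformly elliptic $a$, symmetric or not, satisfies (i) for suitable constants, with $a_0$ a large multiple of $I$.

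\begin{assumption}\label{ass 2}
For each $v\in H^1_2$, the processes $f(v)=f(\omega,t,v)$ and $g(v)=g(\omega,t,v)$ are predictable with values in $H^{-1}_2$ and $H^{\sigma_0-1}_2(\ell_2)$. For each $\eps>0$ there is $K_\eps$ such that, for all $\omega,t$ and $v,v'\in H^1_2$,
$$
\|f(v)-f(v')\|_{H^{-1}_2}+\|g(v)-g(v')\|_{H^{\sigma_0-1}_2(\ell_2)}\le\eps\|v-v'\|_{H^1_2}+K_\eps\|v-v'\|_{L_2}.
$$
\end{assumption}

The lower order terms of \cite{CKK} can be included in $f$ and $g$. A noise term $\sigma^{ijk}u_{x^ix^j}$ with Lipschitz $\sigma$ takes the form used in \eqref{div} after a change of $\mu$.

Our first main result is the following.

\begin{theorem}\label{thm div}
Let $d\ge1$, $\beta\in(0,2)$ and $\gamma<\beta+1/2$, and let Assumptions \ref{ass 1} and \ref{ass 2} hold. Suppose $u_0\in U^{s_0}_2$, $f(0)\in\bH^{-1}_2(T)$ and $g(0)\in\bH^{\sigma_0-1}_2(T,\ell_2)$. Then \eqref{div} with initial data $u_0$ has a unique solution $u\in\bH^1_2(T)$, and
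\begin{equation}\label{est}
\|u\|_{\bH^1_2(T)}\le N\big(\|u_0\|_{U^{s_0}_2}+\|f(0)\|_{\bH^{-1}_2(T)}+\|g(0)\|_{\bH^{\sigma_0-1}_2(T,\ell_2)}\big).
\end{equation}
Here $N$ depends only on $d,\beta,\gamma,\eps_0,T$ and the constants in the assumptions.
\end{theorem}

\begin{proof}
{\it Step 1.} Let $n=1$, so that \eqref{a0} holds. For $v\in\bH^1_2(T)$, let $\Gamma v$ be the solution of \eqref{add} with free terms
$$
f(v)\qquad\text{and}\qquad D_i(\sigma^{ij}v_{x^j})+\mu^iv_{x^i}+g(v).
$$
Lemma \ref{lem add} applies, because $\sigma\ne0$ forces $\sigma_0=0$ and $\mu\neq0$ forces $\sigma_0\le1$.

Let $y=v-v'$ and write $\Gamma v-\Gamma v'=u_1+u_2$. Here $u_1$ comes from the terms with $\sigma$ and $\mu$, and $u_2$ from those with $f$ and $g$. If $\gamma=\gamma_c$, then Proposition \ref{prop key} and \eqref{par} give
$$
[u_1]_\eta\le\theta_0[y]_\eta,\qquad \theta_0:=\sqrt{\kappa\Theta}<1 .
$$
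If $\gamma\ne\gamma_c$, put $\theta_0=0$; then $[u_1]_\eta\le N\eps(\eta)\|y\|_{1,\eta}$ by \eqref{e3}.

The norm $[\,\cdot\,]_\eta+\|\cdot\|_{0,\eta}$ is equivalent to $\|\cdot\|_{1,\eta}$, uniformly in $\eta$. So \eqref{e1}, \eqref{e2} and Assumption \ref{ass 2} give
$$
[u_2]_\eta\le N\eps[y]_\eta+N_\eps\|y\|_{0,\eta},\qquad \|u_1+u_2\|_{0,\eta}\le N\eps(\eta)\|y\|_{1,\eta}.
$$
Fix $\eps$ so that $\theta_1:=\theta_0+N\eps<1$, and use the norm $[\,\cdot\,]_\eta+\theta_1^{-1}N_\eps\|\cdot\|_{0,\eta}$. In this norm the Lipschitz constant of $\Gamma$ is at most $\theta_1+N'\eps(\eta)$, with $N'$ independent of $\eta$. For large $\eta$, $\Gamma$ is therefore a contraction. Its fixed point is the unique solution, and \eqref{est} follows from \eqref{e1} applied to $\Gamma0$.

{\it Step 2.} Suppose the theorem holds on $[0,t_l]$, with solution $u$. Let $\bar f$ and $\bar g$ be the full drift and the full noise integrand of \eqref{div} for this $u$. By Lemma \ref{lem add} there is $\bar u\in\bH^1_2(T)$ with initial data $u_0$ and
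$$
\partial^\beta_t\bar u=\Delta\bar u+(\bar f-\Delta u)1_{t\le t_l}+\partial^\gamma_t\int_0^t\bar g^k1_{s\le t_l}\,dW^k_s .
$$
By uniqueness, $\bar u=u$ on $[0,t_l]$.

By Definition \ref{def sol}, $\bar u+v$ solves \eqref{div} on $[0,t_{l+1}]$ if and only if $v=0$ on $[0,t_l]$ and $v$ solves an equation of the form \eqref{div} started from zero at time $t_l$. In that equation $f(v)$ and $g(v)$ are replaced by
$$
f(\bar u+v)+D_i(a^{ij}\bar u_{x^j})-\Delta\bar u\qquad\text{and}\qquad g(\bar u+v)+D_i(\sigma^{ij}\bar u_{x^j})+\mu^i\bar u_{x^i}.
$$
Step 1 applies with the filtration $\{\cF_{t_l+t}\}$. Induction on $l$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor cont}
Let $\beta\in(0,2)$ and $\gamma=\gamma_c$. Let $a$ be symmetric, satisfy \eqref{ell}, and be continuous in $t$ uniformly in $(\omega,t,x)$. Suppose that $\sigma=0$, that Assumption \ref{ass 2} holds, and that \eqref{par} holds with
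$$
\kappa<2\sin(\pi\beta/2).
$$
Then the conclusion of Theorem \ref{thm div} holds. The bound on $\kappa$ is optimal for every $d\ge1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop Theta}(i), $\kappa\Theta(\beta,R)<1$ for $R$ close to $1$. Assumption \ref{ass 1} then holds with $a_l=a(t_l)$ for a sufficiently fine partition.

For optimality take $\kappa\ge2\sin\phi$, $a=I$, $\mu^{ik}=\sqrt\kappa\,\delta^{ik}$, $u_0=0$ and $f=0$. Let the only nonzero component of $g$ be $g^{d+1}=g_0\in L_2(\bR^d)$. Suppose that $u\in\bH^1_2(T)$ is a solution. By \eqref{rep}, the function $m(t,\xi)=|\xi|^2\bE|\tilde u(t,\xi)|^2$ satisfies
$$
m=p_\xi*(\kappa m+|\tilde g_0(\xi)|^2),\qquad p_\xi=|\xi|^2P_{|\xi|^2}^2 .
$$
Hence $\kappa m\ge|\tilde g_0|^2\sum_{j\ge1}(\kappa p_\xi)^{*j}*1$. By Lemma \ref{lem P}, for $t>0$ the $j$th term of the series tends to $(\kappa/(2\sin\phi))^j\ge1$ as $|\xi|\to\infty$. So the integral of the series over $[0,T]$ tends to infinity with $|\xi|$. For a suitable $g_0\in L_2$, this contradicts $\int\!\!\int m\,dt\,d\xi<\infty$.
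\end{proof}

\section{\bf Optimality of the parabolicity condition}

In this section $\gamma=\gamma_c$. Our second main result shows that the constant in Assumption \ref{ass 1}(iii) cannot be improved when $d\ge2$.

\begin{theorem}\label{thm nonunique}
Let $\beta\in(0,2)$, $0<\delta<K$, $\kappa>0$ and $T>0$. Assume that
$$
d\ge2\ \text{ and }\ \kappa\Theta(\beta,K/\delta)>1,\qquad\text{or}\qquad d=1\ \text{ and }\ \kappa\Theta_1(\beta,K/\delta)>1 .
$$
Then there are a symmetric $a$ and a $\mu$, satisfying \eqref{ell} and \eqref{par}, for which \eqref{main} with $u_0=0$, $f=0$ and $g=0$ has a nonzero solution $u\in\bH^1_2(T)$.
\end{theorem}

We shall build the gradient $U=\nabla u$, the flux $F=a\nabla u$ and the noise integrand first, and define the coefficients last. After a dilation in $x$ we may assume $\delta K=1$. Put $\Lambda=\frac{K+1}{K-1}$. For elements $U,F$ of any real Hilbert space, and $A=(F+U)/2$, $B=(F-U)/2$, we have
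\begin{equation}\label{AB}
\begin{gathered}
U\cdot F=|A|^2-|B|^2,\\
(F-\delta U)\cdot(KU-F)=(\sqrt K-\sqrt\delta)^2(|A|^2-\Lambda^2|B|^2).
\end{gathered}
\end{equation}

We now choose $(e,h)\in\cA$ and a function $\chi$ on $[0,\infty)^2$. With $p=(h+e)/2$ and $q=(h-e)/2$, we require
\begin{equation}\label{chi}
\chi(b,s)\ge\max(\Lambda^2b,\ b+s/\kappa),\qquad 2c:=\|p\|^2-\chi(\|q\|^2,1)>0 .
\end{equation}
If $d\ge2$, Lemma \ref{lem S}(i) and \eqref{AB} provide a pair with $\|p\|^2>\max(\Lambda^2\|q\|^2,\|q\|^2+1/\kappa)$. We take
$$
\chi(b,s)=\big((\Lambda^2b)^n+(b+s/\kappa)^n\big)^{1/n}
$$
with $n$ large. If $d=1$, the definition of $\Theta_1$ provides a pair with $\|p\|^2>\Lambda^2\|q\|^2+1/\kappa$, and we take $\chi(b,s)=\Lambda^2b+s/\kappa$. In both cases $\chi$ is convex, Lipschitz, homogeneous of degree one, and $C^1$ away from the origin.

For $z=(A,B,s)\in\bR^d\times\bR^d\times[0,\infty)$ define
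$$
\Psi(z)=\chi(|B|^2,s)-|A|^2,\qquad \Phi(z)=\max(\Psi(z),0).
$$
Let $(X,Y)$ be an auxiliary centered Gaussian vector whose covariance matrix is the Gram matrix of $(p,q)$. Denote its expectation by $\mathbf E$. For $\rho\ge0$ and a unit vector $\nu$ put
$$
\Phi_{\rho,\nu}(z)=\mathbf E\,\Phi(A+\rho X\nu,\ B+\rho Y\nu,\ s+\rho^2).
$$

\begin{lemma}\label{lem point}
The set $\{\Psi>0\}$ is covered by countably many relatively open sets $O_j$, each at positive distance from the origin, with the following property. For each $j$ there are $\rho_j>0$ and a unit vector $\nu_j$ such that
$$
\Phi_{\rho_j,\nu_j}\le\Phi-c\rho_j^2\qquad\text{on }O_j .
$$
\end{lemma}

\begin{proof}
Fix $z$ with $\Psi(z)>0$. Then $(|B|^2,s)\ne0$. If $d\ge2$, choose $\nu$ orthogonal to $B$. If $d=1$, take $\nu=1$. In both cases
$$
\mathbf E\,\chi(|B+\rho Y\nu|^2,s+\rho^2)=\mathbf E\,\chi(|B|^2+\rho^2Y^2,s+\rho^2);
$$
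for $d=1$ this holds because $\chi$ is linear. As $\rho\to0$, the right side equals
$$
\chi(|B|^2,s)+\rho^2\,\nabla\chi(|B|^2,s)\cdot(\|q\|^2,1)+o(\rho^2).
$$
Since $\chi$ is sublinear, the coefficient of $\rho^2$ is at most $\chi(\|q\|^2,1)$. Also $\mathbf E|A+\rho X\nu|^2=|A|^2+\rho^2\|p\|^2$.

For small $\rho$, the perturbed point can leave $\{\Psi>0\}$ only if $|X|+|Y|$ exceeds a positive multiple of $1/\rho$. By the Gaussian tail bound, replacing $\Psi$ by $\Phi$ therefore changes the expectation by $o(\rho^2)$. Thus
$$
\Phi_{\rho,\nu}(z)\le\Phi(z)-2c\rho^2+o(\rho^2).
$$
Fix $\rho>0$ with $\Phi_{\rho,\nu}(z)<\Phi(z)-c\rho^2$. By continuity this inequality persists in a neighborhood of $z$. Finally pass to a countable subcover.
\end{proof}

Next we realize these Gaussian steps by solutions of the equation. For $\varphi\in L_2(0,\infty)$ put $\varphi_\xi(t)=|\xi|^{1/\beta}\varphi(|\xi|^{2/\beta}t)$, so that $\|\varphi_\xi\|=\|\varphi\|$. For $g\in\bL_2(T,\ell_2)$ define a real vector field $\cR_\varphi g$ by
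$$
\widetilde{\cR_\varphi g}(t,\xi)=\frac{i\xi}{|\xi|}\int_0^t\varphi_\xi(t-s)\,\tilde g^k(s,\xi)\,dW^k_s .
$$
Then $\|\cR_\varphi g\|_{\bL_2(T)}\le\|\varphi\|\,\|g\|_{\bL_2(T,\ell_2)}$.

Fix a nonzero $\psi\in C_0^\infty(\bR^d)$. Let $F_0=(\psi,0,\dots,0)$ and $u^0=k_\beta*\dv F_0=k_{1+\beta}(t)D_1\psi$. Define
$$
U(g)=\nabla u^0+\cR_eg,\qquad F(g)=F_0+\cR_hg,
$$
and
\begin{equation}\label{udef}
u(t)=\int_0^tk_\beta(t-s)\dv F(g)(s)\,ds+\int_0^tk_\gamma(t-s)g^k(s)\,dW^k_s .
\end{equation}
The relation $e+k_\beta*h=k_\gamma$ rescales to $e_\xi+|\xi|^2k_\beta*h_\xi=|\xi|k_\gamma$. Hence the stochastic Fubini theorem gives $\nabla u=U(g)$. Since also $u\in\bH^{-1}_2(T)$, we have $u\in\bH^1_2(T)$. Moreover $\bE\nabla u=\nabla u^0$, so $u\ne0$ for every choice of $g$.

Let $A(g)$ and $B(g)$ be formed from $U(g)$ and $F(g)$ as in \eqref{AB}. Their parts depending on $g$ are $\cR_pg$ and $\cR_qg$. Put
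$$
z(g)=(A(g),B(g),|g|^2_{\ell_2}),\qquad J(g)=\bE\int_0^T\int_{\bR^d}\Phi(z(g))\,dx\,dt<\infty .
$$
We say that $g$ has \emph{level} $m$ if $g^k=0$ for $k>2m$ and $g$ is predictable for the filtration generated by $W^1,\dots,W^{2m}$.

\begin{lemma}\label{lem osc}
Let $g$ have level $m$. Let $0\le\rho\in\bL_2(T)$ be predictable for the same filtration, and let $|\nu|=1$. Let $g_{(n)}$ be obtained from $g$ by setting
$$
g_{(n)}^{2m+1}=\rho\cos(n\nu\cdot x),\qquad g_{(n)}^{2m+2}=\rho\sin(n\nu\cdot x).
$$
Then
$$
\lim_{n\to\infty}J(g_{(n)})=\bE\int_0^T\int_{\bR^d}\Phi_{\rho,\nu}(z(g))\,dx\,dt .
$$
\end{lemma}

\begin{proof}
For $\varphi\in L_2(0,\infty)$ put
$$
\zeta^\varphi_n(t,x)=\int_0^t\varphi_{n\nu}(t-s)\big(-\sin(n\nu\cdot x)\,dW^{2m+1}_s+\cos(n\nu\cdot x)\,dW^{2m+2}_s\big).
$$
We claim that
\begin{equation}\label{osc}
\cR_\varphi(g_{(n)}-g)-\rho\,\zeta^\varphi_n\,\nu\to0\qquad\text{in }\bL_2(T).
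\end{equation}
By conditioning on $W^1,\dots,W^{2m}$ and using dominated convergence, we may take $\rho$ nonrandom. By taking real and imaginary parts, it suffices to consider a single Wiener process $W$ and to compare
$$
\cR_\varphi(\rho e^{in\nu\cdot x})\qquad\text{with}\qquad i\nu\rho e^{in\nu\cdot x}\int_0^t\varphi_{n\nu}(t-s)\,dW_s .
$$
By It\^o's isometry and Plancherel's theorem, the squared norm of the difference is at most
\begin{align*}
&2\int_0^T\int_{\bR^d}|\tilde\rho(s,\xi)|^2\,\Big\|\frac{n\nu+\xi}{|n\nu+\xi|}\varphi_{n\nu+\xi}-\nu\varphi_{n\nu}\Big\|^2\,d\xi\,ds\\
&\qquad+2\int_0^\infty\varphi(\tau)^2\int_\bR\|\rho(t-n^{-2/\beta}\tau)-\rho(t)\|^2_{L_2}\,dt\,d\tau ,
\end{align*}
where $\rho$ is extended by zero outside $(0,T)$. Dilations and translations are strongly continuous on $L_2$, so both terms tend to zero by dominated convergence. This proves \eqref{osc}.

We have $|g_{(n)}|^2_{\ell_2}=|g|^2_{\ell_2}+\rho^2$. Since $\chi$ is Lipschitz,
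$$
|\Phi(A,B,s)-\Phi(A',B',s)|\le N(|A|+|A'|+|B|+|B'|)(|A-A'|+|B-B'|).
$$
So \eqref{osc} implies
$$
J(g_{(n)})=\bE\int_0^T\int_{\bR^d}\Phi\big(A(g)+\rho\zeta^p_n\nu,\ B(g)+\rho\zeta^q_n\nu,\ |g|^2_{\ell_2}+\rho^2\big)\,dx\,dt+o(1).
$$
For fixed $(t,x)$, the vector $(\zeta^p_n,\zeta^q_n)$ is centered Gaussian and independent of $z(g)$ and $\rho$. Its covariance is the Gram matrix of $(p,q)$ in $L_2(0,n^{2/\beta}t)$, which converges to the covariance of $(X,Y)$. Since $\Phi(A,B,s)\le N(|B|^2+s)$, dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nonunique}]
{\it Step 1.} We construct $g$ with $\Psi(z(g))\le0$ almost everywhere. Take a sequence $j(m)$ in which every index of Lemma \ref{lem point} occurs infinitely often. Start from $g_0=0$. Given $g_m$ of level $m$, put
$$
\rho^{(m)}=\rho_{j(m)}1_{O_{j(m)}}(z(g_m)).
$$
This belongs to $\bL_2(T)$, because $O_{j(m)}$ is at positive distance from the origin.

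Apply Lemma \ref{lem osc} with $\rho^{(m)}$ and $\nu_{j(m)}$. By Lemma \ref{lem point}, for $n$ large we obtain $g_{m+1}$ of level $m+1$ with
$$
J(g_{m+1})\le J(g_m)-\tfrac c2\|\rho^{(m)}\|^2_{\bL_2(T)} .
$$
(If $\rho^{(m)}=0$, then $g_{m+1}=g_m$.) Since $J\ge0$, it follows that $\sum_m\|\rho^{(m)}\|^2_{\bL_2(T)}<\infty$.

The increments $g_{m+1}-g_m$ have norms $\|\rho^{(m)}\|_{\bL_2(T)}$ and occupy different coordinates of $\ell_2$. Hence $g_m$ converges to some $g$ in $\bL_2(T,\ell_2)$, and $z(g_m)\to z(g)$ in measure.

Fix $j$. Along those $m$ with $j(m)=j$, the measure of the set $\{z(g_m)\in O_j\}$ tends to zero. Since $O_j$ is open, Fatou's lemma along an almost everywhere convergent subsequence shows that $\{z(g)\in O_j\}$ is a null set. The sets $O_j$ cover $\{\Psi>0\}$, so $\Psi(z(g))\le0$ almost everywhere.

{\it Step 2.} Take $\cP\otimes\cB(\bR^d)$-measurable versions of $g$, $U=U(g)$ and $F=F(g)$. Put $w=F-\frac{K+\delta}2U$. By Step 1, \eqref{chi} and \eqref{AB}, almost everywhere
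\begin{equation}\label{cone}
|w|\le\tfrac{K-\delta}2|U|,\qquad |g|^2_{\ell_2}\le\kappa\,U\cdot F .
\end{equation}
Where \eqref{cone} fails, and where $U=0$, put $a=I$ and $\mu=0$. Note that if \eqref{cone} holds and $U=0$, then $F=0$ and $g=0$.

At all other points $U\cdot F\ge\delta|U|^2>0$, and we define
$$
a=\frac{K+\delta}2I+\frac{|w|}{|U|}H,\qquad \mu^{ik}=\frac{F^ig^k}{U\cdot F}.
$$
Here $H$ is the reflection that exchanges $U/|U|$ and $w/|w|$; we take $H=I$ if $w$ is a nonnegative multiple of $U$. These coefficients are Borel functions of $(U,F,g)$. The matrix $a$ is symmetric and satisfies \eqref{ell}, and almost everywhere
$$
aU=F,\qquad \mu^{ik}U^i=g^k .
$$
By \eqref{cone} and the Cauchy--Schwarz inequality for the form $a$,
$$
\sum_k(\mu^{ik}\xi_i)^2=\frac{(aU\cdot\xi)^2|g|^2_{\ell_2}}{(aU\cdot U)^2}\le\kappa\,a\xi\cdot\xi ,
$$
which is \eqref{par}. Now \eqref{udef} says that $u$ solves \eqref{main} with zero data, and we have seen that $u\ne0$.
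\end{proof}

\begin{corollary}\label{cor iff}
Let $d\ge2$, $\beta\in(0,2)$, $\gamma=\gamma_c$, $0<\delta<K$ and $\kappa>0$. The following are equivalent.

{\rm(i)} For all symmetric $a$ and all $\mu$ satisfying \eqref{ell} and \eqref{par}, and all data as in Theorem \ref{thm div}, equation \eqref{main} has a unique solution in $\bH^1_2(T)$, and \eqref{est} holds with $N$ independent of $a$ and $\mu$.

{\rm(ii)} $\kappa\,\Theta(\beta,K/\delta)<1$.
\end{corollary}

\begin{proof}
Theorem \ref{thm div} and Proposition \ref{prop Theta}(i) show that (ii) implies (i).

Suppose $\kappa\Theta\ge1$. Take $a,\mu,u$ from Theorem \ref{thm nonunique} for some $\kappa'>\kappa$. Then $\mu'=\sqrt{\kappa/\kappa'}\,\mu$ satisfies \eqref{par}. The process $u\ne0$ solves \eqref{main} with $\mu'$ in place of $\mu$, with $u_0=0$ and $f=0$, and with $g=(\mu-\mu')^iu_{x^i}$. We have
$$
\|g\|_{\bL_2(T,\ell_2)}\le(\sqrt{\kappa'}-\sqrt\kappa)\sqrt K\,\|u\|_{\bH^1_2(T)} .
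$$
Letting $\kappa'\downarrow\kappa$, we see that (i) fails.
\end{proof}

\begin{remark}
Proposition \ref{prop Theta} now gives the statements about the threshold made in the introduction. For $d=1$, Theorems \ref{thm div} and \ref{thm nonunique} place the threshold in $[1/\Theta,1/\Theta_1]$. The ratio of these endpoints tends to $1$ as $R\downarrow1$. If $\beta<1$, it also tends to $1$ as $R\to\infty$.
\end{remark}

\section{\bf SPDE of non-divergence form type}

Freezing the coefficients, as in \cite{CKK}, carries the solvability results over to the equation
\begin{equation}\label{nondiv}
\partial^\beta_tu=a^{ij}u_{x^ix^j}+f+\partial^{\gamma_c}_t\int_0^t(\mu^{ik}u_{x^i}+g^k)\,dW^k_s,\qquad u(0)=0 .
\end{equation}
We do not claim that condition (a) below is necessary for this class.

\begin{theorem}
Let $\beta\in(0,2)$. Let $a$ be symmetric, and let \eqref{ell} and \eqref{par} hold with $\delta<K$ and $\kappa>0$. Suppose that $a$ is uniformly continuous in $x$ and that $\mu$ is Lipschitz in $x$ with values in $\ell_2$, both uniformly in $(\omega,t)$. Assume one of the following:

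{\rm(a)} $\kappa\Theta(\beta,K/\delta)<1$;

{\rm(b)} $\kappa<2\sin(\pi\beta/2)$, and $a$ is continuous in $t$ uniformly in $(\omega,t,x)$.

\noindent
Then for $f\in\bL_2(T)$ and $g\in\bH^1_2(T,\ell_2)$, equation \eqref{nondiv} has a unique solution $u\in\bH^2_2(T)$, and
$$
\|u\|_{\bH^2_2(T)}\le N\big(\|f\|_{\bL_2(T)}+\|g\|_{\bH^1_2(T,\ell_2)}\big).
$$
\end{theorem}

\begin{proof}
If the coefficients do not depend on $x$, apply Theorem \ref{thm div} or Corollary \ref{cor cont} to $(1-\Delta)^{1/2}u$. Setting the data equal to zero after time $t$, we get the estimate on every $[0,t]$, $t\le T$, with the same constant.

In general, the hypotheses hold uniformly for the coefficients $(sa+(1-s)\delta I,\ s\mu)$, $0\le s\le1$. By the method of continuity it is enough to prove the estimate for a given solution $u$.

Take $\zeta\in C_0^\infty(\bR^d)$ supported in $\{|x|<\eps\}$ with $\|\zeta\|_{L_2}=1$. Put $\zeta_y=\zeta(\cdot-y)$, $a_y=a(t,y)$ and $\mu_y=\mu(t,y)$. Then $\zeta_yu$ solves \eqref{nondiv} with coefficients $a_y,\mu_y$ and free terms
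\begin{gather*}
\zeta_yf+\zeta_y(a-a_y)^{ij}u_{x^ix^j}+a_y^{ij}\big(\zeta_yu_{x^ix^j}-(\zeta_yu)_{x^ix^j}\big),\\
\zeta_yg+\zeta_y(\mu-\mu_y)^iu_{x^i}-\mu_y^i(\zeta_y)_{x^i}u .
\end{gather*}
Apply the first case, square, and integrate over $y\in\bR^d$. On the right, second derivatives of $u$ appear only multiplied by $\zeta_y(a-a_y)$ or $\zeta_y(\mu-\mu_y)$. For small $\eps$ they can be absorbed. Thus, for all $t\le T$,
$$
\|u\|^2_{\bH^2_2(t)}\le N\big(\|u\|^2_{\bH^1_2(t)}+\|f\|^2_{\bL_2(t)}+\|g\|^2_{\bH^1_2(t,\ell_2)}\big).
$$
By \eqref{weight}, the same inequality holds for the weighted norms, with $N$ independent of $\eta$.

Finally, write \eqref{nondiv} with $\Delta u$ as its leading term, and apply \eqref{e2} to $(1-\Delta)^{1/2}u$. This gives
$$
\|u\|_{1,\eta}\le N\eps(\eta)\big(\|u\|_{2,\eta}+\|f\|_{0,\eta}+\|g\|_{1,\eta}\big).
$$
Taking $\eta$ large proves the estimate.
\end{proof}

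\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 7} (2008), 1--50.

\bibitem{CKK} Z.-Q. Chen, K.-H. Kim and P. Kim, Fractional time stochastic partial differential equations, {\it Stochastic Process. Appl.} {\bf 125} (2015), 1470--1499; arXiv:1404.1546.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, {\it Ann. of Math.} (2) {\bf 170} (2009), 1417--1436.

\bibitem{DL} G. Desch and S.-O. Londen, Maximal regularity for stochastic integral equations, {\it J. Appl. Anal.} {\bf 19} (2013), 125--140.

\bibitem{DK} H. Dong and D. Kim, $L_p$-estimates for time fractional parabolic equations with coefficients measurable in time, arXiv:1806.02635.

\bibitem{KKL} I. Kim, K.-H. Kim and S. Lim, A Sobolev space theory for stochastic partial differential equations with time-fractional derivatives, {\it Ann. Probab.} {\bf 47} (2019), 2087--2139.

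\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, {\it J. Soviet Math.} {\bf 16} (1981), 1233--1277.

\bibitem{LRS} W. Liu, M. R\"ockner and J. L. da Silva, Quasi-linear (stochastic) partial differential equations with time-fractional derivatives, arXiv:1708.05649.

\bibitem{LR} S. V. Lototsky and B. L. Rozovsky, Classical and generalized solutions of fractional stochastic differential equations, arXiv:1810.12951.

\bibitem{MR} A. Megretski and A. Rantzer, System analysis via integral quadratic constraints, {\it IEEE Trans. Automat. Control} {\bf 42} (1997), 819--830.

\bibitem{PT} I. P\'olik and T. Terlaky, A survey of the S-lemma, {\it SIAM Rev.} {\bf 49} (2007), 371--418.

\bibitem{TH} L. L. Tao and J. W. He, Stochastic maximal $L^p$-regularity for non-autonomous evolution equations with fractional derivative in UMD spaces, arXiv:2609.32417.

\bibitem{Za} R. Zacher, Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces, {\it Funkcial. Ekvac.} {\bf 52} (2009), 1--18.

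\end{thebibliography}

\end{document}
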